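# Approximate period functions for Maass wave forms

Claude

*Autonomous unpublished manuscript*

**Contents**

Introduction

Chapter I. Periodlike functions with prescribed periodic parts
1. The transfer operator
2. Periodlike functions and the inhomogeneous equation
3. A family of examples
4. Which periodic parts occur

Chapter II. Uniform estimates
1. The transfer operator at high frequency
2. Nearly invariant eigenfunctions
3. Inversion off the critical line

Chapter III. Stability of the period correspondence
1. Crossing the critical line
2. The opposite inequality
3. Proof of the main theorem

References

## Introduction

Let $\Gamma=\mathrm{PSL}(2,\mathbb Z)$ act on the upper half-plane $\mathcal H$, and let $\Delta$ be the hyperbolic Laplacian. A Maass cusp form with spectral parameter $s=\sigma+it$ is a $\Gamma$-invariant solution of $\Delta u=s(1-s)u$ which decays in the cusp. We fix a basis $u_1,u_2,\dots$ of Hecke eigenforms, with parameters $s_j=\frac12+it_j$, $t_j>0$. The $t_j$ are known only approximately, and their mean spacing at height $t$ is about $6/t$. One would therefore like a characterization of these forms which tolerates errors and is uniform in $t$.

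Lewis and Zagier [11], extending [10], proved that for $\sigma=\frac12$ the cusp forms correspond bijectively to their *period functions*. These are the real-analytic solutions on $\mathbb R_+$ of the three-term equation
$$D_s\psi(x):=\psi(x)-\psi(x+1)-(x+1)^{-2s}\psi\Bigl(\frac x{x+1}\Bigr)=0\tag{0.1}$$
which satisfy
$$\psi(x)=o(1/x)\quad(x\to0),\qquad \psi(x)=o(1)\quad(x\to\infty).\tag{0.2}$$
The correspondence has since been given a cohomological form [4] and carried over to other groups [6], [13]. Baumgartner [2] has replaced analyticity by a Hölder condition. These results concern exact solutions at a fixed value of $s$. Our aims are:

(i) to allow errors in both (0.1) and (0.2), with bounds that are sharp up to an absolute constant;

(ii) to determine the order of magnitude of $(1\mp L_s)^{-1}$, where $L_s$ is Mayer's transfer operator, up to and on the critical line; and

(iii) to describe the solutions of (0.1) when (0.2) is dropped, answering the surjectivity questions of [11, III, §§3–4].

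Let $\psi_j$ be the period function of $u_j$, and put
$$\delta(s)=\min_j|s-s_j|,\qquad \psi^\tau(x)=x^{-2s}\psi(1/x),\qquad \|f\|_I^2=\int_I\bigl(|f|^2+t^{-2}|f'|^2\bigr)dx.$$
For any $\psi$ in the Sobolev space $H^1_{\rm loc}(\mathbb R_+)$ we measure the failure of (0.1) and (0.2) by $\mathcal E_s(\psi)=\mathcal E_s^\infty(\psi)+\mathcal E_s^\infty(\psi^\tau)$, where
$$\mathcal E_s^\infty(\psi)=\sum_{n\ge1}\|D_s\psi\|_{[n,n+1]}+\limsup_{n\to\infty}\|\psi\|_{[n,n+1]}.$$

**Theorem.** *There is an absolute constant $C$ such that the following hold for all $s$ with $\frac12\le\sigma\le2$ and $t\ge2$.*

(a) *For every $\psi\in H^1_{\rm loc}(\mathbb R_+)$ and $0<\eta\le1/\log t$ there are $c_j\in\mathbb C$ with*
$$\Bigl\|\psi-\sum_{|s_j-s|<\eta}c_j\psi_j\Bigr\|_{[1/2,2]}\le\frac C\eta\,\mathcal E_s(\psi).$$

(b) *Every such $\psi$ satisfies $\delta(s)\,\|\psi\|_{[1/2,2]}\le C\,\mathcal E_s(\psi)$.*

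(c) *There is a real-analytic solution $\psi\ne0$ of (0.1) with $\mathcal E_s(\psi)\le C\,\delta(s)\,\|\psi\|_{[1/2,2]}$.*

In particular
$$\inf_\psi\ \frac{\mathcal E_s(\psi)}{\|\psi\|_{[1/2,2]}}\ \asymp\ \min_j|s-s_j|,$$
with no power of $t$ or of $\log t$ lost in either direction. In this range of $t$, the converse theorem of [11] is the case $\mathcal E_s(\psi)=0$ of (a). Complex conjugation covers $t\le-2$, and there are no cusp forms with $|t|\le2$ [9, Ch. 11].

The theorem rests on two results. Theorem 1, in Chapter I, deals with (iii). A smooth solution of (0.1) has periodic parts $Q_0$ and $Q_\infty$ at the two ends of $\mathbb R_+$, and [11] shows that these can be prescribed freely if $\sigma>1$. We determine the possible pairs for every $s\notin\{\frac12,0,-\frac12,\dots\}$. All pairs occur unless $s$ is a cuspidal parameter, $\zeta(2s)=0$, or $s=1$. In those cases we give the obstructions explicitly.

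Theorem 2, in Chapter III, says that $\max_\pm\|(1\mp L_s)^{-1}\|\asymp1/\delta(s)$ for the norm $\|\cdot\|_{[0,1]}$. The closest earlier estimate known to us is that of Baladi and Vallée [1]. It holds in $C^1$, in a thin strip about $\sigma=1$, and loses a small power of $t$. It uses the method of Dolgopyat [7], from which we borrow the weight $1/t$ on the derivative. Our proof, prepared in Chapter II, instead compares $L_s$ with $\Delta$. One step turns a nearly invariant eigenfunction into an approximate eigenfunction on $\Gamma\backslash\mathcal H$, as Booker, Strömbergsson and Venkatesh do in [3]. The sharpness comes from Soundararajan's inequality for Hecke eigenvalues [14].

## Chapter I. Periodlike functions with prescribed periodic parts

In this chapter $s$ lies outside $\Sigma=\{\frac12,0,-\frac12,\dots\}$, $\varepsilon=\pm1$, and $*$ stands for $\infty$ (smooth) or $\omega$ (real-analytic). Let $\mathsf{FE}_*$ be the space of *periodlike functions* of class $C^*$, that is, solutions of (0.1) on $\mathbb R_+$. We write $e(x)=e^{2\pi ix}$ and take three facts from [11].

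First, $\tau$ splits $\mathsf{FE}_*$ into eigenspaces $\mathsf{FE}_*^\varepsilon$. Any function with $\psi^\tau=\varepsilon\psi$ satisfies
$$D_s\psi(x)=\psi(x)-\psi(x+1)-\varepsilon x^{-2s}\psi(1+1/x).\tag{1.1}$$
Conversely, a $C^*$ function for which the right side vanishes lies in $\mathsf{FE}_*^\varepsilon$ [11, I, §3].

Second, each $\psi\in\mathsf{FE}_\infty$ has an expansion
$$\psi(x)\sim Q_\infty(x)+\sum_{m\ge-1}c_mx^{-m-2s}\qquad(x\to\infty)$$
with a unique smooth 1-periodic function $Q_\infty$. The corresponding function for $\psi^\tau$ is called $Q_0$ [11, III, §3].

Third, the following elements of $\mathsf{FE}_\omega$ have $Q_0=Q_\infty=0$ [11, IV, §3]:

- the period functions of cusp forms, which depend injectively on the form and vanish at 1;
- the Eisenstein period function $\psi_s^+$ when $\zeta(2s)=0$, with $\psi_s^+(1)=\zeta(2s-1)\ne0$;
- the function $1/x$ when $s=1$.

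### 1. The transfer operator

Let $H^k$ be the Sobolev space on $[0,1]$ and $\|\cdot\|_0$ the $L^2$ norm. Mayer's operator [12] is
$$L_sh(x)=\sum_{n\ge1}(n+x)^{-2s}h\Bigl(\frac1{n+x}\Bigr).$$
It is continued in $s$ by splitting off a Taylor polynomial of $h$ at 0 and using $L_s(y^m)=\zeta(2s+m,x+1)$. This defines $L_sh(x)$ for $x\ge0$ and $h\in H^k$, provided $k\ge1$ and $2\sigma+k>\frac32$, as we always assume. We have
$$L_sh(x)-L_sh(x+1)=(x+1)^{-2s}h\Bigl(\frac1{x+1}\Bigr),\qquad (L_sh)'=-L_{s+1}h'-2sL_{s+1/2}h.\tag{1.2}$$

For real $a>\frac34$, the $L^2$ norm of the $n$th term of $L_af$ is at most $n^{1-2a}$ times that of $f$ on $[\frac1{n+1},\frac1n]$. By Cauchy–Schwarz,
$$\|L_af\|_0\ll_a\ell^{\,2a-3/2}\|f\|_0\qquad\text{if }\operatorname{supp}f\subset[0,\ell],\ \ell\le1.\tag{1.3}$$
The operator $L_1$ is adjoint to composition with the Gauss map, which preserves $dx/(1+x)$. So its powers have norm at most $\sqrt2$ on $L^2$. Since $(n+x)(m+\frac1{n+x})\ge2$ for $m,n\ge1$, it follows that
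$$\|L_{1+a}^nf\|_0\le\sqrt2\cdot4^{-a\lfloor n/2\rfloor}\|f\|_0\qquad(a\ge0).\tag{1.4}$$

Put $A=A_s=1-\varepsilon L_s$. The next lemma is of a standard kind; see [2] for Hölder spaces.

**Lemma 1.** *The operators $A_s$ on $H^k$ form a holomorphic family of Fredholm operators of index 0. If $h\in H^k$ and $Ah\in C^*[0,1]$, then $h\in C^*[0,1]$.*

*Proof.* By (1.2), $(L_sh)^{(k)}$ equals $(-1)^kL_{s+k}h^{(k)}$ plus a combination of the $L_{s+(k+i)/2}h^{(i)}$ with $i<k$. Hence (1.3) gives boundedness and holomorphy, and shows that the latter terms are compact from $H^k$ to $L^2$. As $\sigma+k>1$, the operators $1\pm L_{s+k}$ are invertible on $L^2$ by (1.4). Thus $A$ is Fredholm of index 0.

Let $B$ be a Banach space, continuously and densely embedded in $H^k$, on which $A$ also has index 0. The kernel on $B$ is contained in the kernel on $H^k$, and the annihilator of $A(H^k)$ injects into that of $A(B)$. Counting dimensions, both inclusions are equalities. So $Ah\in B$ implies $h\in B$. The spaces $B=H^{k'}$, $k'>k$, give the smooth case.

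For the analytic case let $B$ consist of the bounded holomorphic functions on $\mathbb D_r=\{z:\operatorname{dist}(\log(1+z),[0,\log2])<r\}$. In the coordinate $\log(1+z)$ the maps $1/(n+z)$ have derivatives of modulus at most $\frac12$ for $z\in[0,1]$. For small $r$ they therefore all send $\mathbb D_r$ into $\mathbb D_{2r/3}$, and $L_s$ is compact on $B$ by Montel's theorem. ∎

### 2. Periodlike functions and the inhomogeneous equation

The following is the inhomogeneous form of the relation in [11, IV, §3]. Compare the partial classification of Hölder solutions in [2, §4].

**Lemma 2.** *The map $\psi\mapsto h$, $h(x)=\psi(1+x)$, is a bijection from $\mathsf{FE}^\varepsilon_*$ onto $\{h\in C^*[0,1]:Ah\in C^*(\mathbb R/\mathbb Z)\}$. Moreover $Ah=Q_\infty=\varepsilon Q_0$.*

*Proof.* By (1.1) and (1.2), $\psi(x+1)-\varepsilon L_sh(x)$ is periodic. At infinity $L_sh$ has an expansion in the powers $x^{-m-2s}$, $m\ge-1$. Hence
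$$\psi(x+1)=Q_\infty(x)+\varepsilon L_sh(x)\qquad(x\ge0).\tag{1.5}$$
This gives $Ah=Q_\infty$ and injectivity.

Conversely, let $Ah=Q\in C^*(\mathbb R/\mathbb Z)$. The formula $h=Q+\varepsilon L_sh$ extends $h$ to a $C^*$ function on $[0,\infty)$. Applied once more, it extends $h$ to $(-1,\infty)$. By (1.2), the right side of (1.1) vanishes for $\psi(x)=h(x-1)$. ∎

By (1.2), for $i<k$ the jump $(Ah)^{(i)}(0)-(Ah)^{(i)}(1)$ is the $i$th formal derivative at $x=0$ of
$$h(x)-h(x+1)-\varepsilon(x+1)^{-2s}h\bigl(1/(x+1)\bigr).\tag{1.6}$$
These jumps can be given arbitrary values by changing $h$ near 0. So $A(H^k)+H^k(\mathbb R/\mathbb Z)=H^k$, and
$$A(H^k)\cap H^k(\mathbb R/\mathbb Z)\ \text{ is closed of codimension }\dim\ker A\text{ in }H^k(\mathbb R/\mathbb Z).\tag{1.7}$$

### 3. A family of examples

For $z=x+iy\in\mathcal H$ and $\xi\in\mathbb R$ put $R_\xi(z)=y/|z-\xi|^2$. For $\sigma>\frac12$, Poisson summation gives
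$$\sum_{n\in\mathbb Z}R_{\xi+n}(z)^s=G_z(\xi):=\sum_{m\in\mathbb Z}W_m(y)\,e(m(x-\xi)),$$
where
$$W_0(y)=\frac{\sqrt\pi\,\Gamma(s-\frac12)}{\Gamma(s)}y^{1-s},\qquad W_m(y)=\frac{2\pi^s|m|^{s-1/2}}{\Gamma(s)}\sqrt y\,K_{s-1/2}(2\pi|m|y)\quad(m\neq0).$$
The series $G_z$ is holomorphic in $s\notin\Sigma$, and no $W_m$ vanishes identically there.

Let $Sz=-1/z$, $Tz=z+1$ and $(f|\gamma)(\xi)=|c\xi+d|^{-2s}f(\gamma\xi)$, so that $D_sf=f|(1-T-TST)$. The function
$$a(\xi)=a_z(\xi)=R_\xi(z)^s-R_\xi(Sz)^s$$
satisfies $a|S=-a$. Put $b(\xi)=L_sa(-\xi)$ for $\xi<1$; this is a one-sided average in the sense of [4]. By (1.2),
$$b(\xi)-b(\xi+1)=a(\xi)\tag{1.8}$$
for $\xi<0$, and this equation continues $b$ analytically to $\mathbb R$.

**Lemma 3.** *The function $\psi_z=a-b|(1-S)$ lies in $\mathsf{FE}_\omega$ and has $Q_0=0$, $Q_\infty=G_z-G_{Sz}$.*

*Proof.* Let $N=1+ST+(ST)^2$. The relations $S^2=(ST)^3=1$ give
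$$(1-S)(1-T-TST)=(1-T)N.$$
So $D_s(b|(1-S))=a|N$. Also $D_sa=a|N$, because $a|S=-a$. Thus $D_s\psi_z=0$.

For $\sigma>\frac12$ we have $b(\xi)=-\sum_{n\ge1}a(\xi-n)$. Hence $\psi_z=G_z-G_{Sz}+o(1)$ and $\psi_z^\tau=o(1)$ at $+\infty$. By Lemma 2 the periodic parts are holomorphic in $s$, so the formulas hold for all $s\notin\Sigma$. ∎

### 4. Which periodic parts occur

To a periodic distribution $U=\sum U_me(m\xi)$ we attach the eigenfunction
$$u(z)=U(G_z)=\sum_mU_mW_m(y)e(mx).\tag{1.9}$$
It determines $U$. Let $\mathcal R_s$ be the space of those $U$ for which $u$ is $\Gamma$-invariant.

If $\sigma>\frac12$, such a $u$ is square-integrable. So it vanishes unless $s=1$, when it is constant. If $\sigma\le\frac12$, it is a cusp form plus a multiple of the Eisenstein series $E(z,1-s)$ [11, IV, §1]. Here $E(z,w)$ has constant term $y^w+\varphi(w)y^{1-w}$, with
$$\varphi(w)=\frac{\Lambda(2-2w)}{\Lambda(2w)},\qquad\Lambda(w)=\pi^{-w/2}\Gamma(w/2)\zeta(w).$$
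Since (1.9) has no term $y^s$, the Eisenstein series occurs exactly when $\zeta(2s)=0$. Therefore $\dim\mathcal R_s$ is the dimension of the span of the functions listed at the start of the chapter.

**Theorem 1.** *Let $s\notin\Sigma$ and $Q_0,Q_\infty\in C^*(\mathbb R/\mathbb Z)$. Put $Q(x)=Q_\infty(x)+Q_0(-x)=\sum q_me(mx)$.*

(a) *The pair $(Q_0,Q_\infty)$ belongs to some $\psi\in\mathsf{FE}_*$ if and only if $U(Q)=0$ for all $U\in\mathcal R_s$. The solutions with $Q_0=Q_\infty=0$ are spanned by the functions listed at the start of the chapter.*

(b) *If $s=1$ or $\zeta(2s)=0$, the value $\psi(1)$ can also be prescribed. Otherwise it is determined by*
$$\zeta(2s)\,\psi(1)=\mu_s(Q):=\zeta(2s-1)\,q_0+\sum_{m\ne0}q_m\sum_{0<d\mid m}d^{1-2s}.\tag{1.10}$$

The second assertion of (a) is known (see [11] and [5]), but the proof yields it at no extra cost. By (b), the map $\psi\mapsto(Q_0,Q_\infty,\psi(1)/(2s-1))$ of [11, III, §4] is never surjective.

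*Proof.* (a) Let $d$ be the dimension of the kernel of $\psi\mapsto(Q_0,Q_\infty)$, so that $d\ge\dim\mathcal R_s$. Apply Lemmas 1 and 2 and (1.7) for both signs. They show that the image of this map is the common kernel of a $d$-dimensional space of pairs of periodic distributions.

For periodic $P$, the solution $P|(1-S)$ has periodic parts $(-P(-x),P(x))$. So each of our functionals has the form $U(Q)$ for a single distribution $U$. By Lemma 3, $U(G_z)=U(G_{Sz})$, and hence $U\in\mathcal R_s$. Thus $d\le\dim\mathcal R_s$. Equality gives both assertions.

(b) In the two exceptional cases, add a multiple of $1/x$ or $\psi_s^+$. In (1.10), both sides vanish for $\psi\in\mathsf{FE}^-_*$. For $\varepsilon=1$ we must show that $2\mu_s(A_sh)=\zeta(2s)h(0)$ whenever $A_sh\in H^k(\mathbb R/\mathbb Z)$, with $k$ large. By (1.6), we can put $h$ in a family, polynomial in $s$, which keeps this property. By analytic continuation we may then assume $\sigma>1$.

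Ramanujan's formula now gives $\mu_s(P)=\zeta(2s)\sum q^{-2s}P(p/q)$, summed over the reduced fractions in $[0,1)$. The points $1/(n+p/q)$ have denominators $nq+p$ and run once through the rationals of $(0,1]$. Hence $\mu_s(Ah)=\zeta(2s)(h(0)-h(1))$. Finally $h(0)=2h(1)$ by (1.6). ∎

## Chapter II. Uniform estimates

From now on $A_s$ acts on $H^1$ with the norm $\|h\|_1=\|h\|_{[0,1]}$. Implied constants are absolute unless stated otherwise. We write $\kappa=\sigma-\frac12$ and work in the region
$$\Omega=\Bigl\{s:\ t\ge1,\ \ \frac12-\frac c{\log2t}\le\sigma\le3\Bigr\}.$$
We take $c$ so small that $\sigma\ge\frac25$ in $\Omega$, and that the classical bound $\zeta'/\zeta(w)\ll\log|\Im w|$ holds for $|\Im w|\ge2$, $\Re w\ge1-2c/\log|\Im w|$ [16, §3.11]. By Stirling's formula, $\varphi'/\varphi(1-s)\ll\log2t$ for $s\in\Omega$ with $\kappa\le0$. Since $|\varphi|=1$ on the critical line,
$$|\varphi(1-s)|\asymp1\qquad(s\in\Omega,\ \kappa\le0).\tag{2.1}$$

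We shall use the function $\beta(y)=\max(0,1-ty)$ and the elementary bounds
$$\|h\|_\infty^2\ll t\,\|h\|_0\|h\|_1,\qquad\|\beta\|_1\ll t^{-1/2}.\tag{2.2}$$

### 1. The transfer operator at high frequency

On the critical line the series for $L_sh$ is not absolutely convergent in general, so a uniform bound must use cancellation between its terms.

**Proposition 1.** *For $s\in\Omega$ and $h\in H^1$ we have $\|L_sh\|_0\ll\|h\|_0^{1/4}\|h\|_1^{3/4}$.*

*Proof.* We first prove
$$\|L_sh\|_0^2\ll\|h\|_0\|h\|_1\qquad(\sigma=\tfrac12,\ t\ge\tfrac12).\tag{2.3}$$
We may take $h$ smooth and nonzero. Let $\ell=\|h\|_0/\|h\|_1$. Put $f(y)=\rho(y/\ell)h(y)$, where $\rho$ is a fixed smooth function equal to 1 on $[0,\frac14]$ and to 0 on $[\frac12,\infty)$. The series for $L_s(h-f)$ has $O(1/\ell)$ terms. As in (1.3), its squared norm is $\ll\|h\|_0^2/\ell=\|h\|_0\|h\|_1$. The function $f$ satisfies
$$\|f\|_0+t^{-1}\|yf'\|_0\ll\|h\|_0,\qquad t^{-1}\|f'\|_0\ll\|h\|_1.$$

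Since $f(1)=0$, the function $L_sf$ on $[0,1]$ is periodic. Its mean value is $(1-2s)^{-1}\int_0^1y^{2s-1}f'(y)\,dy$, by continuation from $\sigma>\frac12$. This is $\ll\ell^{1/2}\|h\|_1$, which is acceptable.

Put $v(x)=x^{-2s}f(1/x)$ for $x\ge1$ and $v(x)=0$ otherwise. Then $v\in L^2$ and $v'\in L^1$, and $(L_sf)'$ is the periodization of $v'$. So the remaining Fourier coefficients of $L_sf$ are the values $\hat v(m)$, $m\ne0$, of the Fourier transform of $v$. For $\xi\ne0$ define
$$V_1=\hat v-\frac{\xi\,\hat v'}{2s-1},\qquad V_2=|\xi|^{1-2s}(\hat v-V_1).$$
Then $|\hat v|\le|V_1|+|V_2|$, and differentiation gives $V_2'=-|\xi|^{1-2s}V_1'$. Moreover $(2s-1)V_1$ is the Fourier transform of
$$xv'+2sv=-x^{-2s-1}f'(1/x).$$
This function has $L^2$ norm $\|yf'\|_0$, and its product with $x$ has norm $\|f'\|_0$. Also $v$ has norm $\|f\|_0$. By Plancherel,
$$\|V_i\|_{L^2}\ll\|h\|_0,\qquad\|V_i'\|_{L^2}\ll\|h\|_1\qquad(i=1,2).$$
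Apply the inequality $\sup_I|V|^2\le\int_I(|V|^2+2|VV'|)$ on unit intervals $I$. It gives $\sum_{m\ne0}|V_i(m)|^2\ll\|h\|_0\|h\|_1$, which proves (2.3).

Now fix $s\in\Omega$ and normalize $\|h\|_0^{1/4}\|h\|_1^{3/4}=1$. By (2.2) and $|h(y)-h(0)|\le t\sqrt y\,\|h\|_1$, we have $|h(0)|\ll t$ and $|h(y)-h(0)|\ll ty^{1/4}$. Termwise estimation therefore gives $\|(2w-1)L_wh\|_0\ll|w|^2t$ in the strip $\frac25\le\Re w\le3$. The $L^2$-valued function
$$F(w)=e^{(w-s)^2}\,\frac{2w-1}{2s-1}\,L_wh$$
is holomorphic in this strip, with $\|F(w)\|_0\ll|w|^2e^{-(\Im w-t)^2}\ll t^2$.

On $\Re w=\frac12$ we have $\|F\|_0\ll1$: use (2.3) if $|\Im w-t|\le t/2$, and the last bound otherwise. On $\Re w=3$ we have $\|F\|_0\ll1$ by (1.3). The three-lines theorem gives $\|F(s)\|_0\ll1$ for $\kappa\ge0$, and $\|F(s)\|_0\ll t^{20|\kappa|}\ll1$ for $\kappa<0$. ∎

We deduce an inequality of Lasota–Yorke type.

**Corollary.** *The operators $L_s$, $s\in\Omega$, are uniformly bounded for $\|\cdot\|_1$. There are constants $C_0$ and $C_n$, independent of $s$, such that for $n\ge1$*
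$$\|L_s^nh\|_1\le C_0\,2^{-2n/5}\|h\|_1+C_n\|h\|_0^{4^{-n}}\|h\|_1^{1-4^{-n}}.\tag{2.4}$$

*Proof.* Iteration of (1.2) gives
$$|(L_s^nh)'|\le L_{\sigma+1}^n|h'|+2|s|\sum_{i<n}L_{\sigma+1}^{n-1-i}L_{\sigma+1/2}|L_s^ih|.$$
By (1.3) and (1.4), $\|L_s^nh\|_1\ll2^{-2n/5}\|h\|_1+\sum_{i\le n}\|L_s^ih\|_0$. Proposition 1 gives uniform boundedness for $n=1$, and then (2.4) by repeated use. ∎

### 2. Nearly invariant eigenfunctions

**Proposition 2.** *For every $M\ge1$ there is a compact set $\mathcal K\subset\mathcal H$ with the following property. If $s\in\Omega$, $\kappa\ne0$, $U\in L^2(\mathbb R/\mathbb Z)$, and $u$ is given by (1.9), then*
$$\Bigl(\sum_{|m|\le Mt}|U_m|^2\Bigr)^{1/2}\ll_M\frac{t^{1/2}}{|\kappa|}\,\|u-u\circ S\|_{L^2(\mathcal K)}.$$

*Proof.* Here constants may depend on $M$. Put $y_0=1/(12\pi M)$, $\mathcal B=[0,1]\times[y_0,3]$ and $\lambda=s(1-s)$. We use Caccioppoli's inequality: if $\Delta f=\lambda f$, the $L^2$ norm of $\nabla f$ on a compact set is $O(t)$ times that of $f$ on a fixed neighborhood of it.

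*Step 1: the Fourier coefficients.* Let $0<|m|\le Mt$ and $\nu=s-\frac12$. Write $W_m(y)=\sqrt y\,f(r)$ with $y=e^r$. Then $f''=(V+\nu^2)f$, where $V=(2\pi my)^2$, and $V\le|\nu|^2/4$ for $y\le3y_0$. In that range the quantity $I=|f'|^2+(|\nu|^2-V)|f|^2$ satisfies
$$I'=4\kappa\,\Re(\nu f\overline{f'})-2V|f|^2\ \ge\ -2|\kappa|I-O(V/|\nu|^2)\,I.$$
The integral of $V/|\nu|^2$ over this range of $r$ is bounded. Hence
$$e^{2|\kappa|r}I(r)\gg\lim_{r'\to-\infty}e^{2|\kappa|r'}I(r').$$
By the power series for $K_\nu$, the limit is $2|\nu\alpha|^2$, where
$$\alpha=\frac{\sqrt\pi\,\Gamma(\nu)}{\Gamma(s)}\quad(\kappa>0),\qquad\alpha=\frac{\sqrt\pi\,(\pi|m|)^{2\nu}\Gamma(-\nu)}{\Gamma(s)}\quad(\kappa<0).$$
Stirling's formula gives $|\alpha|\asymp t^{-1/2}$ in the first case and $|\alpha|\asymp t^{-1/2}(|m|/t)^{2\kappa}\gg t^{-1/2}$ in the second. Therefore
$$|W_m(y)|^2+t^{-2}|W_m'(y)|^2\gg1/t\qquad(2y_0\le y\le3y_0).$$
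This clearly holds for $m=0$ too. Parseval's identity and Caccioppoli's inequality now give
$$\sum_{|m|\le Mt}|U_m|^2\ll t\,\|u\|^2_{L^2(\mathcal B)}.\tag{2.5}$$

*Step 2: an invariant function.* Choose a smooth periodic $\rho$, supported in $y\ge\frac12$, with $\sum_{\gamma\in\langle T\rangle\backslash\Gamma}\rho\circ\gamma=1$. The function $\tilde u=\sum_\gamma(\rho u)\circ\gamma$ is $\Gamma$-invariant and equals $u$ for $y>2$. Near $\mathcal B$ we have a finite sum
$$\tilde u-u=\sum_\gamma(\rho\circ\gamma)(u\circ\gamma-u).$$
Writing $\gamma$ as a word in $S$ and $T^{\pm1}$ expresses $u\circ\gamma-u$ as a sum of translates of $u\circ S-u$. These are eigenfunctions, so $(\Delta-\lambda)\tilde u$ involves only them and their first derivatives. For a suitable $\mathcal K$, and with $d=\|u-u\circ S\|_{L^2(\mathcal K)}$, we obtain
$$\|\tilde u-u\|_{L^2(\mathcal B)}\ll d,\qquad\|(\Delta-\lambda)\tilde u\|_{L^2(\Gamma\backslash\mathcal H)}\ll td.$$
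By (2.5), it remains to show that $\|\tilde u\|_{L^2(\mathcal B)}\ll d/|\kappa|$.

*Step 3: self-adjointness.* We have $|\Im\lambda|=2|\kappa|t$. If $\kappa>0$, then $\tilde u$ is square-integrable, and the required bound follows from $\|(\Delta-\lambda)^{-1}\|\le1/|\Im\lambda|$.

If $\kappa<0$, let $c_0y^{1-s}$ be the constant term of $u$. Then $v=\tilde u-c_0E(\cdot,1-s)$ is square-integrable, and $\|v\|_{L^2(\Gamma\backslash\mathcal H)}\ll d/|\kappa|$ for the same reason. For $y>2$ the constant term of $v$ is $-c_0\varphi(1-s)y^s$. So (2.1) gives $|c_0|^2/|\kappa|\ll\|v\|^2$.

By the Maass–Selberg relation [9, Ch. 6], the Eisenstein series truncated at height $Y\ge1$ satisfies
$$\|E^Y(\cdot,1-s)\|^2=\frac{Y^{2|\kappa|}-|\varphi(1-s)|^2Y^{-2|\kappa|}}{2|\kappa|}+O\Bigl(\frac{|\varphi(1-s)|}t\Bigr).$$
Taking $Y=1/y_0$, we find $\|E(\cdot,1-s)\|^2_{L^2(\mathcal B)}\ll1/|\kappa|$. Hence $\|\tilde u\|_{L^2(\mathcal B)}\ll\|v\|\ll d/|\kappa|$. ∎

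### 3. Inversion off the critical line

**Proposition 3.** *For $s\in\Omega$ with $\kappa\ne0$, the operator $A_s$ is invertible on $H^1$ and $\|A_s^{-1}\|\ll1/|\kappa|$.*

*Proof.* First let $Q$ be a trigonometric polynomial of degree at most $Mt$. By Proposition 2, $u-u\circ S\mapsto U(Q)$ is a well-defined functional on a subspace of $L^2(\mathcal K)$, of norm $\ll_Mt^{1/2}|\kappa|^{-1}\|Q\|_0$. Represent it by a function $f\in L^2(\mathcal K)$ of the same norm. Since $U$ is arbitrary,
$$Q=\int_{\mathcal K}f(z)\,(G_z-G_{Sz})\,d\mu(z),$$
where $d\mu$ is hyperbolic area. Put $\psi=\int_{\mathcal K}f(z)\psi_z\,d\mu(z)$ and $h(x)=(\psi+\varepsilon\psi^\tau)(1+x)$. Lemmas 2 and 3 give $A_sh=Q$.

The function $\psi$ is obtained from $a=\int_{\mathcal K}f(z)a_z\,d\mu(z)$ by the formulas of Chapter I, §3. The Corollary bounds $b$ on $[-1,0]$, and (1.8) then bounds it on $[-2,2]$. So $\|h\|_1\ll\|a\|_{[-2,2]}$.

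Both $a$ and $a'/t$ are oscillatory integrals over $\mathcal K\cup S\mathcal K$, with phase $t\Phi$, $\Phi=\log R_\xi(z)$, and with amplitudes bounded in $C^\infty$. Hörmander's theorem [15, IX, §1.1] says that an operator with kernel $e^{it\Phi(\xi,x)}\chi(\xi,x)$, $\chi\in C_c^\infty$, has $L^2$ norm $O(t^{-1/2})$ if $\Phi_{\xi x}\ne0$ on the support of $\chi$. Here $\Phi_\xi=2\Re\frac1{z-\xi}$ has nowhere vanishing gradient in $z$. After a partition of unity the theorem applies in one of the variables $x,y$, with the other as a parameter. Thus $\|a\|_{[-2,2]}\ll_Mt^{-1/2}\|f\|_{L^2(\mathcal K)}$, and we have solved
$$A_sh=Q,\qquad\|h\|_1\ll_M\|Q\|_0/|\kappa|.\tag{2.6}$$

Now let $g\in H^1$ with $\|g\|_1=1$, and put $h_0=(g(0)-g(1))\beta$. By (1.6), $g-A_sh_0$ is periodic. By (2.2) and the Corollary, both this function and $h_0$ have norm $O(1)$. Write $g-A_sh_0=Q+r$, where $Q$ contains the frequencies $|m|\le Mt$. Then $\|Q\|_0\ll1$, $\|r\|_1\ll1$ and $\|r\|_0\ll1/M$, with constants independent of $M$. With $h$ as in (2.6),
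$$g=A_s\Bigl(h_0+h+\sum_{i<n}(\varepsilon L_s)^ir\Bigr)+(\varepsilon L_s)^nr.$$
By (2.4) we can fix first $n$ and then $M$, independently of $s$, so that the last term has norm at most $\frac12$. The bracket has norm $O(1/|\kappa|)$. Repeat the construction on the remainder and sum the geometric series. This shows that $A_s$ is surjective, with a preimage of $g$ of norm $O(1/|\kappa|)$. Since its index is 0, it is invertible. ∎

## Chapter III. Stability of the period correspondence

In this chapter $\frac12\le\sigma\le2$ and $t\ge2$. The first two sections prove the following result, and the third deduces the theorem of the introduction.

**Theorem 2.** *For the norm $\|\cdot\|_1$ we have*
$$\max_\pm\|(1\mp L_s)^{-1}\|\asymp\frac1{\delta(s)},$$
*both sides being infinite when $s$ is one of the $s_j$.*

We need Weyl's law in the form [8, Ch. 11]
$$\#\{j:t_j\le X\}=\frac{X^2}{12}-\frac2\pi X\log X+c_1X+O\Bigl(\frac X{\log X}\Bigr),$$
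where $c_1$ is a constant. It implies
$$\delta(s)\ll\kappa+1/\log t.\tag{3.1}$$

### 1. Crossing the critical line

For $h\in H^1$ let $J_wh$ be the function equal to $h(x-1)$ on $[1,2]$ and to $\varepsilon x^{-2w}h(1/x-1)$ on $[\frac12,1)$. It may jump at 1, so its norm is computed on the two pieces separately. The operators $J_w$ are holomorphic in $w$ and uniformly bounded for $|w-s|\ll1$.

**Proposition 4.** *For $h\in H^1$ and $0<\eta\le1/\log t$ there are $c_j\in\mathbb C$ with*
$$\Bigl\|J_sh-\sum_{|s_j-s|<\eta}c_j\psi_j\Bigr\|_{[1/2,2]}\ll\frac{\|A_sh\|_1}\eta.$$

*Proof.* Put $s_*=\frac12+it$ and $r=c'\eta$. Here $c'<\frac12$ is an absolute constant, so small that the disk $|w-s_*|\le2r$ lies in $\Omega$. If $\kappa\ge r/2$, Proposition 3 gives the result with all $c_j=0$. So assume $\kappa<r/2$.

By the analytic Fredholm theorem, $A_w^{-1}$ is meromorphic in the disk. By Proposition 3 its poles lie on the critical line and are simple. The residue at a pole $w$ takes values in $\ker A_w$. By Lemmas 1 and 2 and Theorem 1(a), every pole is one of the $s_j$, and $J_w(\ker A_w)$ consists of period functions with that parameter.

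We use the classical device of a weight which vanishes where the contour meets the line. Let $p(w)=1+(w-s_*)^2/r^2$. On the circle $|w-s_*|=r$ we have $|p(w)|=2|\Re w-\frac12|/r$. So $p(w)A_w^{-1}$ is holomorphic on the circle and has norm $O(1/r)$ there. Hence
$$\frac1{2\pi i}\oint_{|w-s_*|=r}p(w)\,J_wA_w^{-1}A_sh\,\frac{dw}{w-s}$$
has norm $O(\|A_sh\|_1/r)$. On the other hand,
$$\frac{A_w^{-1}A_sh}{w-s}=\frac h{w-s}+A_w^{-1}\,\frac{(A_s-A_w)h}{w-s},$$
and the last quotient is holomorphic. The integral therefore equals $p(s)J_sh$ plus a combination of the $\psi_j$ with $|s_j-s_*|<r$. These satisfy $|s_j-s|<\eta$, and $p(s)\ge1$. ∎

Take $\eta=\min(\delta(s),1/\log t)$ if $\delta(s)>0$, so that the sum is empty. Combining the resulting bound with Proposition 3 and (3.1), we get
$$\delta(s)\,\|h\|_1\ll\|A_sh\|_1.\tag{3.2}$$
This is the upper bound in Theorem 2. Next take $\eta=1/\log t$. Since $\psi_j(1)=0$, (2.2) gives
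$$|h(0)|\ll t^{1/2}(\log t)\,\|A_sh\|_1.\tag{3.3}$$

### 2. The opposite inequality

**Proposition 5.** *If $\delta(s)>0$, there are a sign $\varepsilon$ and a trigonometric polynomial $Q\ne0$ with $\|Q\|_1\ll\delta(s)\,\|A_s^{-1}Q\|_1$.*

*Proof.* Choose $j$ with $|s-s_j|=\delta=\delta(s)$. By (3.1), $\delta\ll1$ and $t_j\asymp t$. Let $\varepsilon$ be the parity of $u_j$ and $\lambda(m)$ its Hecke eigenvalues. Normalize the corresponding $U\in\mathcal R_{s_j}$ so that
$$U_0=0,\qquad |U_m|=|\lambda(m)|,\qquad U_{-m}=\varepsilon U_m\quad(m\ge1).$$
Put $F(X)=\sum_{m\le X}|\lambda(m)|^2$, which is $O_j(X)$ by [9, Ch. 3], and
$$B(N)=\sum_{m\ge1}\frac{|\lambda(m)|^2}{1+m^2/N^2}=\int_0^\infty F(Nx)\,\frac{2x\,dx}{(1+x^2)^2}.$$
The norm $\|U\|$ of $U$ as a functional on $(H^1(\mathbb R/\mathbb Z),\|\cdot\|_1)$ is $\asymp B(t)^{1/2}$.

For a solution of parity $\varepsilon$ with parameter $s_j$, the condition in Theorem 1(a) reads $2U(Q_\infty)=0$. Smooth functions are dense in the space (1.7), since it is closed and of finite codimension. Therefore
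$$U(A_{s_j}h)=0\qquad\text{whenever }h\in H^1\text{ and }A_{s_j}h\in H^1(\mathbb R/\mathbb Z).\tag{3.4}$$

Soundararajan [14] proved that
$$F(X/Y)\le10^8\,\frac{1+\log Y}{\sqrt Y}\,F(X)\qquad(1\le Y\le X).$$
For $Y>X$ the left side vanishes. Hence $B(t/Y)\ll Y^{-1/3}B(t)$ for all $Y\ge1$. By Cauchy–Schwarz, for periodic $P$,
$$|U(P)|\ll Y^{-1/6}\|U\|\Bigl(\|P\|_0+\frac Yt\|P'\|_0\Bigr).$$
Suppose that $f\in H^1$ is supported in $[0,\ell]$ with $\ell\le1$ and $f(1)=0$. Let $w\in\Omega$ with $\Im w\asymp t$. Then $P=L_wf$ is periodic. Proposition 1 gives $\|P\|_0\ll\|f\|_1$, while (1.2) and (1.3) give $\|P'\|_0\ll t\ell^{3/10}\|f\|_1$. Taking $Y=\ell^{-3/10}$, we obtain
$$|U(L_wf)|\ll\ell^{1/20}\,\|U\|\,\|f\|_1.\tag{3.5}$$

For every $h\in H^1$ the function $(L_s-L_{s_j})h$ is periodic, by (1.2). We claim that
$$|U((L_s-L_{s_j})h)|\ll\delta\,\|U\|\,\|h\|_1.\tag{3.6}$$
Write $h=h(0)\beta+h_0$. Both parts have norm $O(\|h\|_1)$ by (2.2).

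For the first part use (3.5) with $\ell=1/t$, and Cauchy's estimate on disks of radius $\asymp1/\log t$. Along the segment from $s_j$ to $s$, the derivative of $w\mapsto h(0)U(L_w\beta)$ is then $\ll t^{-1/20}(\log t)\|U\|\|h\|_1$. This suffices.

For the second part take a smooth partition of unity $\sum_{k\ge0}\rho_k=1$ on $(0,1]$, with $\rho_k$ supported in $[2^{-k-1},2^{-k+1}]$ and $\rho_k'\ll2^k$. Since $h_0(0)=0$, Hardy's inequality gives $\|h_0/y\|_0\le2\|h_0'\|_0$, and so $\sum\rho_kh_0$ converges to $h_0$ in $H^1$. We have
$$(L_s-L_{s_j})(\rho_kh_0)=L_{s_j}f_k,\qquad f_k=\bigl(y^{2(s-s_j)}-1\bigr)\rho_kh_0.$$
Here $f_k(1)=0$. As $\Re(s-s_j)\ge0$, Hardy's inequality also gives $\|f_k\|_1\ll(k+1)\delta\|h\|_1$. Now (3.5) and the convergence of $\sum(k+1)2^{-k/20}$ prove (3.6).

Finally, choose a trigonometric polynomial $Q\ne0$ with $|U(Q)|\ge\frac12\|U\|\|Q\|_1$, and put $h=A_s^{-1}Q$. Then $A_{s_j}h=Q+\varepsilon(L_s-L_{s_j})h$ is periodic. By (3.4) and (3.6), $\|Q\|_1\ll\delta\|h\|_1$. ∎

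This completes the proof of Theorem 2.

### 3. Proof of the main theorem

The quantity $\mathcal E_s$ is a $\tau$-invariant seminorm, possibly infinite. So for (a) and (b) we may assume $\psi^\tau=\varepsilon\psi$. Put $h(x)=\psi(1+x)$, so that $\psi=J_sh$ on $[\frac12,2]$. Summing (1.1) gives, for $0\le x\le1$,
$$A_sh(x)+\varepsilon L_sh(x+N)=\sum_{n=1}^ND_s\psi(x+n)+\psi(x+N+1).$$
By the definition of $L_s$, together with (1.2) and (1.3),
$$L_sh(\,\cdot+N)=\frac{h(0)\,N^{1-2s}}{2s-1}+o(1)\quad\text{in }H^1\qquad(N\to\infty).\tag{3.7}$$
The constants on the right tend to 0 if $\sigma>\frac12$. If $\sigma=\frac12$, they accumulate at both of the values $\pm h(0)/(2s-1)$. In either case the triangle inequality gives
$$\|A_sh\|_1\le\mathcal E^\infty_s(\psi).$$
Now (a) follows from Proposition 4, and (b) from (3.2).

For $\psi\in\mathsf{FE}^\varepsilon_\omega$, formulas (1.5) and (3.7) give
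$$\mathcal E_s(\psi)\le2\|Q_\infty\|_1+|h(0)|/t.$$
By (3.3) it follows that
$$\mathcal E_s(\psi)\ll\|Q_\infty\|_1.\tag{3.8}$$
If $\delta(s)=0$, a nonzero even or odd period function therefore proves (c). If $\delta(s)>0$, take $Q$ from Proposition 5. By Lemmas 1 and 2, $h=A_s^{-1}Q$ comes from some $\psi\in\mathsf{FE}^\varepsilon_\omega$ with $Q_\infty=Q$. Then $\mathcal E_s(\psi)\ll\|Q\|_1\ll\delta(s)\|\psi\|_{[1/2,2]}$, which is (c). ∎

*Remarks.* 1. Let $\sigma=\frac12$, and let $\psi$ be a real-analytic solution of (0.1) and (0.2). Then $Q_0=Q_\infty=0$, so $\mathcal E_s(\psi)=0$ by (3.8). Part (a) with small $\eta$ shows that $\psi$ agrees with a period function on $[\frac12,2]$, and hence everywhere. This is the converse theorem of [11].

2. Part (a) also controls multiplicities. Let $0<\eta\le1/\log t$, and suppose that $C\,\mathcal E_s(\psi)<\eta\,\|\psi\|_{[1/2,2]}$ for all nonzero $\psi$ in a space of dimension $n$. Then at least $n$ of the $s_j$ satisfy $|s_j-s|<\eta$. Otherwise the space would contain a nonzero function orthogonal to all the corresponding $\psi_j$, contrary to (a).

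3. The restriction $\eta\le1/\log t$ reflects the width of $\Omega$ to the left of the critical line. We do not know whether it can be relaxed. It does not affect (b), (c) or Theorem 2.
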